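\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\bp}{\bar\psi}
\title{The intrinsic interfacial profile in two-loop order\\
beyond the local potential approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The order parameter profile of an interface in three-dimensional $\phi^4$
theory is calculated to two loops, without the local potential
approximation and with capillary waves included. Up to one loop the
profile is a hyperbolic tangent convolved with a Gaussian. The two-loop
graphs produce the first real change of shape. We obtain it as an explicit
convergent integral of elementary functions. It is independent of the
system size and fixes the profile once the width is given. The tail of the
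profile contains a term $e^{-2Mz}\ln^2(Mz)$, where $M$ is the mass gap.
This term and the subleading logarithm are found in closed form.
\end{abstract}

\section{Introduction}

Near a critical point the interface between two coexisting phases is
diffuse, and the variation of the order parameter across it is universal.
Reflectivity experiments on fluids and mixtures probe the Fourier
transform of the normalized gradient of this profile,
\begin{equation}
\tilde P(k)=\frac{1}{2v}\int\!dz\,e^{ikz}\,\phi'(z)
=1-\frac12 w^2k^2+\cdots .
\end{equation}
Here $\pm v$ are the bulk values of the order parameter and $w$ is the
width of the interface.

Mean field theory gives $\phi=v\tanh(Mz/2)$, where $M$ is the inverse
correlation length \cite{CH58}. Capillary waves smear this profile with a
Gaussian whose variance grows logarithmically with the lateral size $L$
\cite{BLS65}. How much of the variance is counted as intrinsic is a matter
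of convention. An intrinsic profile is therefore defined only up to a
Gaussian convolution, and its unambiguous content is the set of cumulants
of $\phi'$ of order four and higher.

In this article we calculate all these cumulants to two loops. Let $M$ be
the exact inverse exponential correlation length and $u_R$ the
dimensionless renormalized coupling. We find for large $L$
\begin{equation}\label{main}
\tilde P(k)=\frac{\pi k/M}{\sinh(\pi k/M)}\,
\exp\left\{-\frac{k^2}{2}\Big(w^2-\frac{\pi^2}{3M^2}\Big)
+\Big(\frac{u_R}{8\pi}\Big)^2\Omega\Big(\frac{2k}{M}\Big)
+\mathcal O(u_R^3)\right\},
\end{equation}
\begin{equation}\label{Omega}
\Omega(q)=2\int_0^\infty\!dx\,j(x)
\Big(\cos qx-1+\frac12q^2x^2\Big).
\end{equation}
The function $j$ contains no parameters and is given in (\ref{j}). All
dependence on $L$ resides in $w$.

No derivative expansion is made. We continue the profile to the lines
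$\operatorname{Im}z=\pm\pi/M$, on which the classical solution has its
first poles. The difference of the two boundary values is much simpler
than the Feynman graphs themselves, and it determines the shape of the
profile. All statements refer to the coefficients of the loop expansion.
We do not calculate the two-loop term of the single number $w^2$, and we
do not evaluate $j$ numerically.

The profile has been calculated to first order in $\epsilon=4-D$ in
\cite{OK77,RJ78}. One-loop results in $D=3$ exist with gravity
\cite{JR78}, for finite $L$ \cite{KoM08}, and for domain walls in general
dimension \cite{RSN09}. K\"uster and M\"unster \cite{KM07} went to two
loops in the local potential approximation, which omits the non-local part
of the effective action and with it the roughening. The interface tension
has been studied at two loops in \cite{HM98}. Two-loop graphs in the kink
background are also the subject of the thesis \cite{Xu13}, which we could
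not consult in full. We know of no published two-loop profile beyond the
local approximation. The interplay of capillary waves with the bulk
particle has recently been treated by effective field theory \cite{LMP26}.
The idea of studying loop corrections near the complex pole of the
classical solution comes from work on multiparticle amplitudes at
threshold \cite{Vo93,LRST94}. There the leading singularities were shown
to exponentiate, and (\ref{lead}) below is an instance of this. Here we
determine the whole discontinuity.

\section{Loop expansion}

We choose units with $M=2$. In terms of the bare quartic coupling
$g_0\phi^4/4!$ we set $\lambda=g_0/12$ and $\chi=\sqrt\lambda\,\phi$. The
Landau-Ginzburg Hamiltonian becomes
\begin{equation}
\mathcal H=\frac1\lambda\int\!d^3r\,\Big\{\frac12(\partial\chi)^2
+\frac12(\chi^2-1)^2+\frac12\,\delta\,\chi^2\Big\},\qquad
\delta=\lambda\delta_1+\lambda^2\delta_2+\cdots .
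\end{equation}
The coupling of \cite{KM07} is $u_R=6\lambda+\mathcal O(\lambda^2)$. Far
from the interface the profile relaxes at the rate $M$. The counterterm
$\delta$ is thus fixed by the absence of terms $ze^{-2z}$ in the profile.
With $t=\tanh z$ and $s=\sech z$ we write
\begin{equation}
\langle\chi\rangle=t+\lambda f_1+\lambda^2f_2+\cdots,\qquad
K=-\partial_z^2+6t^2-2 .
\end{equation}

For momentum $p$ along the interface, the equation $(K+p^2)\psi=0$ is
solved by
\begin{equation}\label{jost}
\psi_p(z)=e^{\kappa z}\Big(t^2-\kappa t+\frac{\kappa^2-1}{3}\Big),\qquad
\bp_p(z)=\psi_p(-z),\qquad \kappa=\sqrt{p^2+4}\,.
\end{equation}
The propagator is
\begin{equation}
G_p(z,z')=\gamma_p\,\psi_p(z_<)\,\bp_p(z_>),\qquad
\gamma_p=\frac{9}{2\kappa\,p^2(p^2+3)}\,,
\end{equation}
where $1/\gamma_p$ is the Wronskian of the two solutions.

The cross section of the system is an $L\times L$ torus. We abbreviate
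$\int_p=L^{-2}\sum_p$, and $\int_{123}$ denotes $L^{-4}$ times the sum
over $p_1+p_2+p_3=0$. A cutoff on these momenta is understood. The
divergences it regulates are absorbed by $\delta_1$ and $\delta_2$.

Translations are fixed by the method of collective coordinates
\cite{GS75}. Let $n=\frac{\sqrt3}{2}s^2$ be the normalized zero mode of
$K$, and $F=L^{-1}\int d^3r\,n\chi$. We insert the weight
$\exp(-p_0^2F^2/2\lambda)$ with $p_0=1/L$, together with its Jacobian.
Compared with the sharp constraint $F=0$ of \cite{KoM08}, this displaces
the interface by a random distance $a$. For large $L$ the ratio $F/L$ is a
fixed odd function of $a$. Hence $a$ has variance $\mathcal O(\lambda)$
and higher cumulants $\mathcal O(\lambda^3)$, and at two loops the two
prescriptions differ only in $w$.

The propagator at $p=0$ is now $n(z)n(z')/p_0^2$ plus the reduced Green
function of $K$. It equals $G_{p_0}+\mathcal O(L^{-2})$. We first use
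$G_{p_0}$ in its place and omit the Jacobian, so that $p^2$ is to be read
as $p_0^2$ at $p=0$. The omitted terms are restored in section 4.

At coinciding points $G_p=1/2\kappa+\gamma_p(s^4+p^2s^2/3)$. We define
\begin{equation}
c=\int_p\gamma_p=\frac{3}{8\pi}\ln L+\mathcal O(1),\qquad
c_1=\int_pp^2\gamma_p\;\longrightarrow\;\frac{9\ln3}{8\pi}\,.
\end{equation}
The field equation
$\langle-\Delta\chi+2\chi^3-2\chi+\delta\chi\rangle=0$ gives in first
order $Kf_1=-tV$ with $V=6\int_pG_p(z,z)+\delta_1$. One has
\begin{equation}\label{Kid}
Kt=4t^3,\qquad K(ts^2)=6ts^4,\qquad K(zs^2)=4ts^2 .
\end{equation}
The mass condition excludes $zs^2$ from $f_1$. This fixes $\delta_1$ such
that $V=6cs^4-2c_1t^2$, and
\begin{equation}\label{f1}
f_1=\frac{c_1}{2}\,t-c\,ts^2=\frac{c_1}{2}\,t+\frac c2\,t'' .
\end{equation}
This is the result of \cite{KoM08,RSN09}, expressed through $M$. It is a
rescaling of $v$ together with a Gaussian smearing of variance
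$\lambda c$. The intrinsic shape is unchanged at one loop.

In second order the field equation reads
\begin{equation}\label{f2}
Kf_2=-6tf_1^2-Vf_1-\delta_2t-6t\,g+24\,\Theta .
\end{equation}
Here $-12\lambda^2\Theta$ is the connected part of $\langle\chi^3\rangle$,
and $\lambda^2g$ is the second order term of the connected part of
$\langle\chi^2\rangle$:
\begin{align}
\Theta(z)&=\int_{123}\int\!dy\;t(y)\,G_1(z,y)G_2(z,y)G_3(z,y),\\
g&=-\int_pI_p+72\int_{123}I_{123},\qquad
I_p(z)=\int\!dy\;G_p(z,y)^2\,U(y),\\
I_{123}(z)&=\int\!dy\,dy'\;G_1(z,y)\,t(y)\,G_2(y,y')G_3(y,y')\,
t(y')\,G_1(y',z).
\end{align}
The local part of the self-energy is
\begin{equation}
U=12tf_1+V=4c_1t^2+c\,(18s^4-12s^2).
\end{equation}
We order the integration variables and put
\[
A=t\psi_1\psi_2\psi_3,\quad \bar A=t\bp_1\bp_2\bp_3,\quad
B=t\psi_1\bp_2\bp_3,\quad \bar B=t\bp_1\psi_2\psi_3 .
\]
Then
\begin{align}
\Theta&=\int_{123}\gamma_1\gamma_2\gamma_3\Big\{\bp_1\bp_2\bp_3
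\int_{-\infty}^z\!A+\psi_1\psi_2\psi_3\int_z^\infty\!\bar A\Big\},
\label{Th}\\
I_p&=\gamma_p^2\Big\{\bp_p^2\int_{-\infty}^z\!U\psi_p^2
+\psi_p^2\int_z^\infty\!U\bp_p^2\Big\},\label{Ip}\\
I_{123}&=2\gamma_1^2\gamma_2\gamma_3\Big\{
\bp_1^2\int_{-\infty}^z\!dy\,B(y)\int_{-\infty}^y\!A
+\psi_1\bp_1\int_{-\infty}^z\!A\int_z^\infty\!\bar A\nonumber\\
&\hspace{42mm}+\psi_1^2\int_z^\infty\!dy\,\bar B(y)\int_y^\infty\!\bar A
\Big\}.\label{I123}
\end{align}

\section{Analytic continuation}

The expressions (\ref{Th})--(\ref{I123}) are analytic in the strip
$|\operatorname{Im}z|<\pi/2$, and by (\ref{f2}) so is $f_2$. On the
boundaries $z=x\pm i\pi/2$ the function $t$ becomes $T=\coth(x\mp i0)$.
The phases $e^{\pm i\pi\kappa/2}$ cancel between $\psi$ and $\bp$ on each
line. In what follows $\psi_p(x)$, $\bp_p(x)$ and $K$ therefore denote the
previous expressions with $t$ replaced by $T$.

The two boundary values differ only in that the contour passes below or
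above the pole at $x=0$. We define the discontinuity
\begin{equation}
[f](x)=\frac{1}{2\pi i}\big\{f(x+i\pi/2)-f(x-i\pi/2)\big\}.
\end{equation}
We need $[f_2]$ for $x>0$, and the leading singularity of $f_2$ at $x=0$.

Near the pole, with $\omega=p^2+2$, the functions (\ref{jost}) satisfy
\[
\psi''=\Big(\frac6{x^2}+\omega+\frac25x^2-\frac4{63}x^4+\cdots\Big)\psi .
\]
Their even and odd parts are $\psi_p=e_p+\beta_po_p$ and
$\bp_p=e_p-\beta_po_p$, where
\begin{align}
e_p&=\frac1{x^2}\Big\{1-\frac\omega6x^2
+\Big(\frac{\omega^2}{24}-\frac1{10}\Big)x^4
+\Big(\frac{\omega^3}{144}-\frac\omega{36}-\frac2{189}\Big)x^6
+\cdots\Big\},\\
o_p&=x^3\Big\{1+\frac{\omega}{14}x^2+\cdots\Big\}.
\end{align}
The Wronskian fixes $\beta_p=1/(10\gamma_p)$.

In $A$, $\bar A$ and $B$, terms linear in the $o_i$ are even and terms of
higher order are regular. The three functions thus have the same residue
$N=\Res Te_1e_2e_3$. From
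$xT=1+x^2/3-x^4/45+2x^6/945+\cdots$ we obtain
\begin{align}
432N&=3\sum_i\omega_i^3-3\sum_{i\ne j}\omega_i^2\omega_j
-2\omega_1\omega_2\omega_3+6\sum_i\omega_i^2
+4\sum_{i<j}\omega_i\omega_j+4\sum_i\omega_i-56\nonumber\\
&=16\,p_1^2p_2^2p_3^2+3\Big(\sum_ip_i^4-2\sum_{i<j}p_i^2p_j^2\Big)
\Big(4+\sum_ip_i^2\Big).\label{N}
\end{align}
The first bracket in the last line equals $-p_1^2p_2^2p_3^2/R^2$, where
$R$ is the circumradius of the triangle formed by the momenta. Therefore
\begin{equation}\label{weight}
\gamma_1\gamma_2\gamma_3N=\frac{27}{8}\,
\frac{1-3\,(4+\sum_ip_i^2)/(16R^2)}{\prod_i\kappa_i\,(p_i^2+3)}\,.
\end{equation}
The poles of the three capillary wave propagators have cancelled.

For $x>0$ only the integrals starting at $-\infty$ pass the pole. From
(\ref{Th}),
\begin{equation}
[\Theta]=\int_{123}\gamma_1\gamma_2\gamma_3\,N\,\bp_1\bp_2\bp_3 .
\end{equation}
In (\ref{Ip}) we use $U=18c\,x^{-4}+4c_1x^{-2}+\mathcal O(1)$ and
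$e_po_p=x-2\omega x^3/21+\cdots$. This gives
\begin{equation}\label{dIp}
[I_p]=2\beta_p\gamma_p^2\,\bp_p^2\,\Res(Ue_po_p)
=\gamma_p\bp_p^2\Big(\frac45c_1-\frac{12}{35}c\,\omega\Big).
\end{equation}

Now consider (\ref{I123}). Let $\mathcal A$ be the termwise primitive of
the Laurent series of $A-N/y$. Let $\fp$ denote Hadamard's finite part at
the lower limit $0$. Since $A(-y)=-\bar A(y)$, we have near the origin
\[
\int_{-\infty}^yA=-\fp\!\int_0^\infty\!\bar A+N\ln(-y)+\mathcal A(y).
\]
We multiply by $B$ and integrate term by term, using $[\ln(-y)]=1$. The
double integral in the first term of (\ref{I123}) has the discontinuity
\[
-N\fp\!\int_0^\infty\!\bar A+N\fp\!\int_0^x\!B+r,\qquad
r=\Res(B\mathcal A).
\]
The second term contributes $N\psi_1\bp_1\int_x^\infty\bar A$ and the
third nothing. With $\psi_1-\bp_1=o_1/(5\gamma_1)$ the sum becomes
\begin{equation}\label{dI}
[I_{123}]=2\gamma_1\gamma_2\gamma_3\,\bp_1\,
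\big(NX+\gamma_1r\,\bp_1\big),
\end{equation}
where
\begin{equation}\label{X}
X(x)=\frac{\bp_1(x)}5\Big\{\int_0^x\!dy\,
\Big(o_1T\bp_2\bp_3-\frac1{y^2}\Big)-\frac1x\Big\}
+\frac{o_1(x)}5\int_x^\infty\!dy\;\bp_1T\bp_2\bp_3 .
\end{equation}
The function $X$ is the decaying solution of $(K+p_1^2)X=T\bp_2\bp_3$
that has no $x^{-2}$ term at the origin.

To evaluate $r$, write $A=P+Q$ and $B=P-Q$ with
$Q=T\psi_1(\beta_2o_2e_3+\beta_3e_2o_3)$. In terms of Laurent
coefficients,
\[
r=\sum_{m\ne-1}\frac{A_mB_{-m-2}}{m+1}
=2\sum_{m\ne-1}\frac{Q_mP_{-m-2}}{m+1}\,,
\]
because this bilinear form is antisymmetric. By parity and power counting
only terms quadratic in the $\beta_i$ contribute. Two pairs $(P,Q)$ are
proportional to $\beta_1\beta_2$. The pair $(Te_1e_2e_3,\,To_1o_2e_3)$
gives
\[
\frac14\Big(\frac13-\frac{\omega_1+\omega_2+\omega_3}6\Big)
+\frac16\Big(\frac13+\frac{\omega_1+\omega_2}{14}-\frac{\omega_3}6\Big),
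\]
and the pair $(To_1e_2e_3,\,Te_1o_2e_3)$ gives
$5(\omega_2-\omega_1)/21$. Hence
\begin{equation}
r=2\beta_1\beta_2\,\rho+(2\leftrightarrow3),\qquad
\rho=\frac5{36}-\frac{15}{56}\omega_1+\frac5{24}\omega_2
-\frac5{72}\omega_3 .
\end{equation}
In the sum over $p_3$ we may replace $p_2^2$ by $p_1^2+p_3^2$, which turns
$\rho$ into $5p_3^2/36-5\omega_1/84$. At fixed $p_1$ the contribution of
$r$ to $[g]$ is then
\begin{equation}\label{cancel}
\frac{144}{25}\,\gamma_1\bp_1^2\int_{p_3}\gamma_3\,\rho
=\gamma_1\bp_1^2\Big(\frac45c_1-\frac{12}{35}c\,\omega_1\Big).
\end{equation}
This cancels the contribution $-[I_{p_1}]$ from (\ref{dIp}). In particular
the roughening logarithm $c$ drops out of the discontinuity.

The first three terms on the right of (\ref{f2}) are polynomials in $t$
and have no discontinuity for $x>0$. So $J=[f_2]$ satisfies
\begin{equation}\label{Sigma}
KJ=\Sigma,\qquad
\Sigma=24\int_{123}\gamma_1\gamma_2\gamma_3N\;
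\bp_1\big(\bp_2\bp_3-36\,TX\big)\qquad(x>0).
\end{equation}
The homogeneous solutions are $1/\sinh^2x$ and $h(x)/\sinh^2x$, with
\begin{equation}
h(x)=\int_0^x\!dy\,\sinh^4y=\frac{\sinh4x-8\sinh2x+12x}{32}\,.
\end{equation}
The second one grows and is excluded. The first is proportional to the
discontinuity of $zs^2$ and is excluded by the mass condition. As $\Sigma$
decays at least like $e^{-4x}$, we obtain
\begin{equation}\label{J}
J(x)=-\frac1{\sinh^2x}\int_x^\infty\!dy\,
\frac{h(y)-h(x)}{\sinh^2y}\,\Sigma(y).
\end{equation}

The momentum sums in $J$ converge absolutely. Let $\hat p$ be the largest
of the three momenta. Since $2R\ge\hat p$, the weight (\ref{weight}) is
bounded by a constant times $(1+\hat p^{-2})\prod_i\kappa_i^{-3}$. By
(\ref{N}) the same holds for the terms containing $p_0$. This bound is
integrable at small momenta. In (\ref{X}) the exponential decay rate is
$\kappa_2+\kappa_3-\kappa_1$, which is at least of order $1/\kappa_1$, and
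$X/\bp_1=\mathcal O(1+1/x+\hat p^2)$. At large momenta the sums thus
behave at worst like $\int d^4p\,p^{-7}$ or, if one momentum stays small,
like $\int d^2p\,p^{-4}$. It follows that $J$ has a limit when the cutoff
and $L$ go to infinity, and that $J=\mathcal O(x^{-4})$ for $x\to0$.

It remains to find the leading singularity of $f_2$ at $x=0$. We write
each integral in (\ref{Th})--(\ref{I123}) as a constant plus a termwise
primitive, and expand in the $\beta_i$. Each $\beta_i$ comes with a
relative factor $x^5$. In (\ref{Th}) and (\ref{Ip}) the primitives cancel
at order $\beta^0$, and the first order gives
\begin{equation}
\Theta\simeq-\frac5{3x^7}\int_{123}\gamma_1\gamma_2\gamma_3\sum_i\beta_i
=-\frac{c^2}{2x^7}\,,\qquad
I_p\simeq-\frac{18}{7}\,\frac{c\,\gamma_p}{x^6}\,.
\end{equation}
Here $\simeq$ means that the corrections are smaller by a power of $x$, up
to logarithms.

In (\ref{I123}) the terms containing one integration constant vanish at
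order $\beta^0$ and are $\mathcal O(x^{-5})$. The terms built from
primitives alone are even in the $\beta_i$. At order $\beta^0$ they cancel
up to a multiple of $e_1^2$. In second order, with
$\beta'=\beta_2+\beta_3$, the coefficient of $x^{-6}$ in the first and in
the third term of the bracket is
\[
\frac{13}{72}\beta_1^2-\frac{25}{56}\beta_1\beta'-\frac12\beta'^2
-\frac1{24}\beta_2\beta_3 ,
\]
and in the middle term it is
\[
\frac1{36}\beta_1^2+(\beta_1+\beta')^2
+\frac1{12}(\beta_1\beta'+\beta_2\beta_3).
\]
The three terms add up to
$\frac{25}{18}\beta_1^2+\frac{25}{21}\beta_1\beta'$. Therefore
\[
g\simeq\Big(\frac{18}7+2+\frac{24}7\Big)\frac{c^2}{x^6}=\frac{8c^2}{x^6}\,.
\]
With $f_1\simeq c\,x^{-3}$ and $V\simeq6c\,x^{-4}$, the right-hand side of
(\ref{f2}) is $-(6+6+48+12)c^2x^{-7}$. Since $Kx^{-5}\simeq-24x^{-7}$,
\begin{equation}\label{lead}
f_2\simeq\frac{3c^2}{x^5}\simeq\frac{c^2}{8}\,T'''' .
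\end{equation}

\section{The Profile}

The derivative $f_2'$ decays exponentially along the strip. Shifting the
Fourier integral to the two boundaries gives
\begin{equation}
\int\!dz\,e^{ikz}f_2'(z)=\frac{\pi k}{\sinh(\pi k/2)}
\int\!dx\,e^{ikx}\,[f_2](x).
\end{equation}
The prefactor is the Fourier transform of $t'$. As $f_2$ is odd, $[f_2]$
is an even distribution. It equals $J(|x|)$ away from the origin, so it is
known up to even derivatives of $\delta(x)$. By (\ref{lead}) its Fourier
transform behaves like $c^2k^4/8$ for large $k$. Consequently
\begin{equation}\label{FT}
\int\!dx\,e^{ikx}[f_2]=a_0+a_2k^2+\frac{c^2}8k^4
+2\int_0^\infty\!dx\,J(x)\Big(\cos kx-1+\frac12k^2x^2\Big)
\end{equation}
with two constants $a_0$ and $a_2$. The last integral is
$\mathcal O(|k|^3)$.

We now restore the terms omitted in section 2. They carry inverse powers
of $L$ and can survive only through the poles $n(z)n(z')/p^2$ of the
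propagators. The sum $\int_pp^{-2m}$ is $\mathcal O(\ln L)$ for $m=1$ and
$\mathcal O(L^{2m-2})$ for $m\ge2$. There are three cases.
\begin{itemize}
\item The Jacobian changes $f_1$, and hence $U$, by $\mathcal O(L^{-2})$.
This survives only in $I_p$, with both propagators replaced by their
poles. The remaining vertices from the Jacobian also carry $L^{-2}$ and
are not enhanced by a power of $L$.
\item The correction to a line with $p=0$ is $\mathcal O(L^{-4})$,
including its weight in the momentum sum. It survives only if three other
lines are replaced by poles, which requires the graph $I_{123}$. If the
corrected line is one of the two lines $G_1$, the vertex
$\int dy\,tn^3=0$ occurs. Otherwise both lines $G_1$ are poles.
\item Reading $p_0^2$ for $p^2=0$ spoils the replacement of $p_2^2$ in
(\ref{cancel}). The resulting error in $\Sigma$ is
$\mathcal O(L^{-2}\ln^2L)$.
\end{itemize}
Every surviving term changes $g$ by a multiple of $s^4$. By (\ref{Kid})
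this changes $f_2$ by a multiple of $t''$, so only $a_2$ is affected.

We combine (\ref{f1}) and (\ref{FT}) and take the logarithm. The term
$\lambda^2c^2k^4/8$ cancels against the square of the one-loop term. The
constant is fixed by $\tilde P(0)=1$, and the coefficient of $k^2$ by the
definition of $w$. With $\lambda=u_R/6$ and $j=16\pi^2J/9$ this is
eq.~(\ref{main}). Inserting (\ref{weight}) and (\ref{Sigma}) into
(\ref{J}), we arrive at
\begin{equation}\label{j}
\boxed{\begin{aligned}
j(x)={}&\frac{9}{\pi^2\sinh^2x}\int\!d^2p_1\,d^2p_2\;
\frac{1-3\,(4+\sum_ip_i^2)/(16R^2)}{\prod_i\kappa_i\,(p_i^2+3)}\\
&\times\int_x^\infty\!dy\,\frac{h(y)-h(x)}{\sinh^2y}\;\bp_1(y)
\Big\{36\coth y\;X(y)-\bp_2(y)\bp_3(y)\Big\}.
\end{aligned}}
\end{equation}
Here $p_3=-p_1-p_2$,
\[
\bp_i(y)=e^{-\kappa_iy}\Big(\coth^2y+\kappa_i\coth y
+\frac{\kappa_i^2-1}3\Big),
\]
and $X$ is given by (\ref{X}) with
$o_1(y)=5\gamma_1\{\bp_1(-y)-\bp_1(y)\}$.

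In position space, with $\hat z=Mz/2$, the profile $\phi/v$ is the
convolution of a Gaussian of variance $w^2-\pi^2/3M^2$ with the intrinsic
profile
\begin{equation}
\chi_{\rm int}(\hat z)=\tanh\hat z
+\Big(\frac{u_R}{8\pi}\Big)^2\chi_2(\hat z)+\mathcal O(u_R^3),
\end{equation}
\begin{equation}\label{chi2}
\chi_2(\hat z)=\int_0^\infty\!dx\,j(x)\Big\{\tanh(\hat z+x)
+\tanh(\hat z-x)-2\tanh\hat z-x^2\tanh''\hat z\Big\}.
\end{equation}
The cumulants of order $2m\ge4$ of the gradient are the same for the full
and the intrinsic profile:
\begin{equation}
\langle\hat z^{2m}\rangle_c=\frac{2\,(2m-1)!\,\zeta(2m)}{4^m}
+2\Big(\frac{u_R}{8\pi}\Big)^2\int_0^\infty\!dx\,x^{2m}j(x)
+\mathcal O(u_R^3).
\end{equation}
They stay finite for $L\to\infty$, while the width diverges.

The behaviour far from the interface can be found in closed form. For
large $x$ we have $X=\xi\,\bp_1+\mathcal O(e^{-(\kappa_2+\kappa_3)x})$
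with a constant $\xi(p_1,p_2,p_3)$. The integral (\ref{Sigma}) is
dominated by small $p=p_1$, where $\bp_1\approx4e^{-2x-p^2x/4}$. On terms
decaying like $e^{-4x}$ the operator $K$ acts as $-12$. Up to relative
corrections of order $1/x$,
\begin{equation}\label{JPhi}
J=1152\,e^{-4x}\int_pe^{-p^2x/2}\,\Phi(p),\qquad
\Phi(p)=\int_q\gamma_1\gamma_2\gamma_3\,N\xi,\qquad q=p_2 .
\end{equation}
We split the integral over $q$ at a scale $q_0$ with $p\ll q_0\ll1$.

For $q>q_0$ we may set $p=0$ in $X$. With $\kappa^2=q^2+4$, substitution
shows that $KX=T\bp_q^2$ is solved by
\[
X=\frac{\xi}{\sinh^2x}-\frac{e^{-2\kappa x}}{9}\Big\{\frac32T^3
+\frac{\kappa^2+2}{4\kappa(\kappa^2-1)}
\big((5\kappa^2-2)T^2+\kappa(\kappa^2+5)T+\kappa^2+2\big)\Big\}.
\]
The absence of an $x^{-2}$ term requires
\[
\xi=-\frac{7\kappa^4-20\kappa^2+4}{36\,\kappa(\kappa^2-1)}\,.
\]
The angular average of $\gamma_1N$ is $q^2(q^2-6)/144$. The contribution
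of this region to $512\pi\Phi$ is therefore
\begin{align}
\int\!d\kappa\,&\frac{(10-\kappa^2)(7\kappa^4-20\kappa^2+4)}
{\kappa^2(\kappa^2-4)(\kappa^2-1)^3}\nonumber\\
&=\int\!d\kappa\,\Big\{\frac{10}{\kappa^2}+\frac2{\kappa^2-4}
-\frac{12}{\kappa^2-1}-\frac3{(\kappa^2-1)^2}
+\frac{27}{(\kappa^2-1)^3}\Big\}\nonumber\\
&=\ln\frac4{q_0}-\frac54-\frac3{16}\ln3 .
\end{align}

For $q<q_0$ we have $\xi=-1/6$. The integrand of $\Phi$ is
$\sin^2\theta/(128\,|p+q|^2)$, where $\theta$ is the angle between $p$ and
$q$. Its angular average is $1/(256\max(p,q)^2)$, so this region adds
$\frac12+\ln(q_0/p)$ to $512\pi\Phi$. Altogether
\[
1024\pi\,\Phi(p)=\ln\frac{16}{p^2}-\frac32-\frac38\ln3
+\mathcal O(p^2\ln p).
\]
The Gaussian integral in (\ref{JPhi}) now yields
\begin{equation}\label{jas}
j(x)=\frac{e^{-4x}}{x}\Big\{\ln x+b
+\mathcal O\Big(\frac{\ln x}x\Big)\Big\},\qquad
b=\ln8+\gamma_E-\frac32-\frac38\ln3=0.7447\ldots,
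\end{equation}
where $\gamma_E$ is Euler's constant.

In (\ref{chi2}) we insert
$\tanh y=1-2e^{-2y}+2e^{-4y}/(1+e^{-2y})$. Apart from the $e^{-2\hat z}$
term, the only part that is not bounded by a constant times
$e^{-4\hat z}$ is
\[
2e^{-4\hat z}\int_1^\infty\!dx\,\frac{j(x)\,e^{4x}}{1+e^{2(x-\hat z)}}\,.
\]
With (\ref{jas}) we obtain for $\hat z\to\infty$
\begin{equation}\label{tail}
\chi_2(\hat z)=-2\,\Omega(2i)\,e^{-2\hat z}
+e^{-4\hat z}\big\{(\ln\hat z+b)^2+\text{const}+o(1)\big\}.
\end{equation}
No choice of $v$, $M$ and Gaussian variance generates such logarithms from
a hyperbolic tangent. The smeared tanh profile, valid through one loop,
therefore fails at two loops.

The leading logarithm can be checked by a heuristic argument, which is not
needed for the derivation. The $e^{-2Mz}$ term describes two slow bulk
particles emitted by the interface. Capillary waves give the pair, at
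lateral distance $d$, the weight $d^{-M^2/2\pi\sigma}$, where
$\sigma=2M^2/u_R$ is the tension (compare \cite{LMP26}). As $d^2\sim z/M$,
this is a factor $e^{-\eta}$ with $\eta=(u_R/8\pi)\ln Mz$. The two
particles also attract each other, with a binding energy proportional to
$e^{-8\pi/u_R}$ \cite{CHPZ00}. Their rescattering supplies a factor
$1/(1-\eta)$. The product is $1+\eta^2/2+\cdots$. Multiplied by the
classical term $2e^{-4\hat z}$, it reproduces both the absence of a
logarithm in (\ref{f1}) and the coefficient of $\ln^2\hat z$ in
(\ref{tail}).

We can now compare with the local potential approximation \cite{KM07}.
There the shape changes already at one loop, and the profile is
non-analytic at $\hat z=\artanh(1/\sqrt3)$. Neither feature is present in
the full expansion: the function (\ref{chi2}) is analytic on the whole
real axis. The one-loop change of the intrinsic length scale is the
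difference between $M$ and the second moment mass $m_R$. From
\cite{KoM08},
\[
\frac M{m_R}=1-\frac{u_R}{128\pi}\,(12\ln3-13),
\]
which is $0.9935$ at the fixed point value $u_R=14.3$. The remaining
broadening in this order is Gaussian.

The dimension of the momenta entered the derivation of (\ref{J}) only
through the convergence of the sums. For $3<D<4$ one can put $L=\infty$
from the start. Then (\ref{FT}) holds with the measure
$d^{D-1}p/(2\pi)^{D-1}$ in (\ref{Sigma}), and the bounds on $J$ remain
valid up to $D=4$. Setting $D=4$ in $J$ and $\lambda=4\pi^2\epsilon/9$
gives the $\epsilon^2$ terms of the higher cumulants, one order beyond
\cite{OK77,RJ78}.

\section{Conclusion}

We have determined the shape of the interfacial profile of
three-dimensional $\phi^4$ theory to two loops, with all non-local
contributions included. The system size enters only through a Gaussian
factor. The remaining intrinsic profile is a hyperbolic tangent up to one
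loop and receives its first correction, (\ref{chi2}) with (\ref{j}), at
two loops. This correction fixes all cumulants of order four and higher,
and it adds the double logarithm (\ref{tail}) to the tail. The two-loop
term of the width, which is the constant $a_2$ in (\ref{FT}), remains to
be calculated.

\end{document}
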